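\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,cite}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}{Theorem}
\newtheorem{Prop}{Proposition}
\newenvironment{proof}{\medskip\par\noindent{\bf Proof:\,}\,}%
{{\mbox{\,$\blacksquare$}\par\medskip}}

\title{A Short Proof of the Tandon-Ulukus Outer Bound for a Multiple
Access Channel with Feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the outer bound of Tandon and
Ulukus \cite{TU} for the binary additive noisy multiple access channel
with feedback (MAC-FB), $Y=X_1+X_2+N$. We count the noise as part of one
transmitter's message. The channel then becomes a noiseless adder whose
inputs are independent given their past, and dependence balance is not
needed. The Cauchy-Schwarz inequality turns this into one explicit
inequality between the two rates. We show that this inequality and its
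mirror image describe exactly the region of \cite{TU}. The closed form
gives an analytic proof that the region is strictly inside the cut-set
bound wherever feedback increases capacity, and it gives the
symmetric-rate bound of $0.45330$ bits/transmission. The same two lemmas
yield the remaining results of \cite{TU}: the Cover-Leung region of this
channel and the capacity region of the binary erasure MAC-FB.
\end{abstract}

\section{Introduction}
Two transmitters that observe the output of a multiple access channel
can learn about each other's messages and correlate their inputs.
Gaarder and Wolf \cite{GW} found that this enlarges the capacity region
of the binary erasure MAC, $Y=X_1+X_2$. Cover and Leung \cite{CL} gave
an achievable region for every MAC-FB, and Willems \cite{W82} proved it
optimal when one input can be computed from the other input and the
output. For the two-user Gaussian MAC-FB, Ozarow \cite{Oz} gave a scheme
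that reaches the cut-set bound.

Neither of these capacity results covers the binary additive noisy
MAC-FB, $Y=X_1+X_2+N$, in which $N$ is a uniform bit. For its symmetric
rate, Kramer \cite{K03} computed the Cover-Leung value $0.43621$, the
better achievable value $0.43879$, and the cut-set value $0.45915$
bits/transmission. Tandon and Ulukus \cite{TU} then showed that the
cut-set bound is loose. They obtained an outer bound on the whole
capacity region, with symmetric rate $0.45330$.

Their proof has two stages. The first invokes the parallel channel
extension of the dependence balance bound of Hekstra and Willems
\cite{HW}. The second removes the auxiliary random variable from that
bound. It estimates five information quantities in terms of three
parameters, and then constrains the parameters using a concavity result
of Willems \cite{W84}, a four-case comparison and a Hessian computation.
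Dependence balance has since been extended considerably
\cite{SGK,GK}, but we know of no later work that shortens the derivation
for this channel.

We prove directly that every achievable rate pair satisfies
\begin{align}
R_1+R_2\le h\left(\frac{1-h^{-1}(R_1)*h^{-1}(2R_2)}{2}\right)
\label{intro}
\end{align}
where $h$ is the binary entropy function and $*$ is binary convolution.
Together with the inequality obtained by exchanging the users,
(\ref{intro}) is the whole outer bound of \cite{TU}. The idea is that a
receiver which decodes both messages also decodes the noise. We may
therefore treat the noise as extra data sent by transmitter $2$ over a
noiseless adder with inputs $X_1$ and $X_2+N$. Given their common past,
these inputs are independent, and each must have enough entropy to carry
its data. This forces $X_1$ and $X_2$ to disagree often, which limits
the entropy of the output.

Both of our lemmas have close predecessors. Once the noise has been
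moved, Lemma~\ref{L1} follows the converse of Willems \cite{W82}. Its
independence step is the rectangle property of two-party protocols
\cite{KN}. Lemma~\ref{L2} is equivalent to a convexity result of
Ordentlich, Polyanskiy and Shayevitz \cite[Proposition~4]{OPS}, and the
use of the Cauchy-Schwarz inequality in it is theirs. The second moment
estimate in that lemma appears in \cite{OS}, goes back to \cite{Wy,AA},
and is a form of the concavity result of \cite{W84}. We read it off the
standard power series of $h$. Both lemmas are proved in full below.

Our contribution is the reduction to a noiseless channel and the
observation that (\ref{intro}) and its mirror image carry all of the
bound. The former removes dependence balance and the parallel channel.
The latter removes the three-parameter feasible set, as well as the
constraints $R_1\le I(X_1;Y|X_2)$ and $R_2\le I(X_2;Y|X_1)$, which turn
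out to be redundant. The region itself is that of \cite{TU}, and we do
not improve it. Its strict separation from the cut-set bound, which
\cite{TU} computes at the symmetric point and displays elsewhere by a
plot, is proved here along the entire relevant boundary.

\section{System Model}
An additive MAC-FB has inputs $X_{1i},X_{2i}\in\{0,1\}$ and output
\begin{align}
Y_i=X_{1i}+X_{2i}+N_i
\end{align}
where the sum is over the integers and the $N_i$ are i.i.d.\ on a finite
set. The binary additive noisy MAC-FB has $N_i$ uniform on $\{0,1\}$,
and the binary erasure MAC-FB has $N_i=0$.

In a code of length $n$, the message $W_k$ is uniform on
$\{1,\ldots,M_k\}$, and $W_1$, $W_2$ and $N^n$ are independent.
Transmitter $k$ sends $X_{ki}=f_{ki}(W_k,Y^{i-1})$. The receiver
estimates $(W_1,W_2)$ from $Y^n$, with error probability $P_e$. A pair
of nonnegative rates is achievable if there are codes with
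$n\to\infty$, $\log M_k\ge nR_k$ and $P_e\to0$. We write $\mathcal{C}$
for the closure of the set of such pairs. Since
$(1-P_e)M_1M_2\le|\mathcal{Y}|^n$, Fano's inequality gives, for these
codes,
\begin{align}
H(W_1,W_2|Y^n)\le 1+P_e\log(M_1M_2)=o(n)\label{fano}
\end{align}

We call $(T,X_1,X_2)$ \emph{admissible} if $T$ takes finitely many
values and $X_1,X_2$ are bits that are independent given $T$. In
single-letter expressions, $N$ is independent of $(T,X_1,X_2)$ and
$Y=X_1+X_2+N$.

Entropies are in bits, and $h^{-1}$ takes values in $[0,\frac12]$. The
convolution $a*b=a+b-2ab$ satisfies
\begin{align}
1-2(a*b)=(1-2a)(1-2b)\label{conv}
\end{align}
Thus, for $a,b\in[0,\frac12]$, it is nondecreasing in each argument and
lies between $\max(a,b)$ and $\frac12$. Finally, we define
\begin{align}
G(s)=h\left(\frac{1-s}{2}\right),\qquad -1\le s\le 1
\end{align}
which is strictly decreasing on $[0,1]$.

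\section{Cut-Set and Dependence Balance Outer Bounds}
We recall the earlier bounds for the sake of comparison only. The
cut-set region $\mathcal{CS}$ is the union, over all $p(x_1,x_2)$, of
the rate pairs with
\begin{align}
R_1\le I(X_1;Y|X_2),\quad R_2\le I(X_2;Y|X_1),\quad
R_1+R_2\le I(X_1,X_2;Y)\label{CS}
\end{align}

For the binary additive noisy MAC-FB, Tandon and Ulukus give their bound
in two forms. The first, $\mathcal{DB}^{(1)}$, is the union over
admissible triples with $|\mathcal{T}|\le7$ of the rate pairs with
\begin{align}
&R_1\le\min\big(I(X_1;Y|X_2),H(X_1|T)\big),\quad
R_2\le\tfrac12H(X_2|T),\nonumber\\
&R_1+R_2\le I(X_1,X_2;Y)\label{DBinfo}
\end{align}
The second, $\overline{\mathcal{DB}}^{(1)}$, is their explicit
evaluation. It is the union of the rate pairs with
\begin{align}
R_1\le\min\big(\tfrac12h(u),h(a)\big),\quad R_2\le\tfrac12h(b),\quad
R_1+R_2\le G(u)\label{DBexp}
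\end{align}
over all $a,b\in[0,\frac12]$ and all $u$ such that\footnote{The
parameters of \cite{TU} are $u_1=a(1-a)$ and $u_2=b(1-b)$. In the
notation used there, $\phi(2u_1)=a$, $\phi(2u_2)=b$ and
$f(2u_1,2u_2)=a*b$.}
\begin{align}
a*b\le u\le 1-a(1-a)-b(1-b)\label{feas}
\end{align}
Exchanging the users gives $\mathcal{DB}^{(2)}$ and
$\overline{\mathcal{DB}}^{(2)}$. The main result of \cite{TU} is that
each of these regions contains $\mathcal{C}$.

\section{A Direct Outer Bound for Additive MAC-FB}
We begin with a bound that holds for any noise distribution.

\begin{Lem}\label{L1}
If $(R_1,R_2)\in\mathcal{C}$, then for every $\epsilon>0$ there is an
admissible triple such that
\begin{align}
R_1&\le H(X_1|T)+\epsilon\label{a1}\\
R_2+H(N)&\le H(X_2+N|T)+\epsilon\label{a2}\\
R_1+R_2+H(N)&\le H(Y)+\epsilon\label{a3}
\end{align}
\end{Lem}

\begin{proof}
Since $\epsilon$ is arbitrary, we may assume that the pair is
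achievable. By (\ref{fano}), there is a code for it with
$H(W_1,W_2|Y^n)\le n\epsilon$. Define
\begin{align*}
A=W_1,\quad B=(W_2,N^n),\quad V_i=X_{2i}+N_i,\quad
T_i=(X_1^{i-1},V^{i-1})
\end{align*}
Then $A$ and $B$ are independent. As $T_i$ determines $Y^{i-1}$, the
input $X_{1i}$ is a function of $(A,T_i)$, while $X_{2i}$ and $V_i$ are
functions of $(B,T_i)$.

Fix $t=(x^{i-1},v^{i-1})$ and put $y_j=x_j+v_j$. By induction on $i$,
the event $T_i=t$ occurs exactly when
\begin{align*}
f_{1j}(W_1,y^{j-1})=x_j\quad\text{and}\quad
f_{2j}(W_2,y^{j-1})+N_j=v_j\qquad\text{for all }j<i
\end{align*}
This is a condition on $A$ alone together with a condition on $B$ alone.
Hence $A$ and $B$ remain independent given $T_i$, and so do $X_{1i}$ and
$X_{2i}$.

The messages and $Y^n$ determine the inputs, and therefore the noise.
Thus $H(A,B|Y^n)\le n\epsilon$. Since $T_{n+1}$ determines $Y^n$,
\begin{align}
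H(A)-n\epsilon&\le I(A;T_{n+1}|B)
\le\sum_{i=1}^nH(X_{1i},V_i|B,T_i)\le\sum_{i=1}^nH(X_{1i}|T_i)
\label{b1}\\
H(B)-n\epsilon&\le I(B;T_{n+1}|A)
\le\sum_{i=1}^nH(X_{1i},V_i|A,T_i)\le\sum_{i=1}^nH(V_i|T_i)
\label{b2}\\
H(A,B)-n\epsilon&\le I(A,B;Y^n)\le\sum_{i=1}^nH(Y_i)\label{b3}
\end{align}
Here $H(A)\ge nR_1$ and $H(B)\ge nR_2+nH(N)$. Let $Q$ be uniform on
$\{1,\ldots,n\}$ and independent of everything else. Take $T=(Q,T_Q)$
and $(X_1,X_2,N)=(X_{1Q},X_{2Q},N_Q)$. The triple is admissible, and $N$
is independent of it because $N_i$ is independent of
$(T_i,X_{1i},X_{2i})$. Dividing (\ref{b1})-(\ref{b3}) by $n$ and using
$H(Y|Q)\le H(Y)$ gives (\ref{a1})-(\ref{a3}).
\end{proof}

\section{Binary Additive Noisy MAC-FB}
From here through Section~\ref{secCL}, $N$ is a uniform bit, so
$H(N)=1$. We need two facts about this channel.

First, let $X$ be a bit and let $N$ be independent of $(X,S)$. The event
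$X+N=1$ has probability $\frac12$ and is independent of $(X,S)$. On its
complement, $X+N=2X$. Therefore
\begin{align}
H(X+N|S)=1+\tfrac12H(X|S)\label{erase}
\end{align}

Second, let $u=\Pr(X_1\ne X_2)$. The output lies in $\{0,3\}$ exactly
when $X_1=X_2=N$, which has probability $(1-u)/2$. Otherwise it lies in
$\{1,2\}$. At most one bit of uncertainty remains in either case, so
\begin{align}
I(X_1,X_2;Y)=H(Y)-1\le G(u)\label{sum}
\end{align}
Equality holds if $Y$ and $3-Y$ have the same distribution.

\section{A Property of Conditionally Independent Bits}
It remains to bound $u$ from below. The following lemma is the
probabilistic form of \cite[Proposition~4]{OPS}.

\begin{Lem}\label{L2}
If an admissible triple has $H(X_1|T)=h(a)$ and $H(X_2|T)=h(b)$, where
$a,b\in[0,\frac12]$, then $u=\Pr(X_1\ne X_2)\ge a*b$.
\end{Lem}

\begin{proof}
Let $m_k=E[(-1)^{X_k}|T]$ and $\sigma_k=\sqrt{E[m_k^2]}$. Expanding the
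logarithms in $G$ gives
\begin{align}
G(s)=1-\frac1{\ln2}\sum_{j\ge1}\frac{s^{2j}}{2j(2j-1)},\qquad|s|\le1
\end{align}
By Jensen's inequality, $E[m_1^{2j}]\ge\sigma_1^{2j}$ for every $j$.
Hence
\begin{align}
G(1-2a)=H(X_1|T)=E[G(m_1)]\le G(\sigma_1)
\end{align}
and so $\sigma_1\le1-2a$. Likewise $\sigma_2\le1-2b$. Now
\begin{align}
1-2u=E[(-1)^{X_1+X_2}]=E[m_1m_2]\le\sigma_1\sigma_2\le(1-2a)(1-2b)
\end{align}
where we used conditional independence and then the Cauchy-Schwarz
inequality. By (\ref{conv}), this is the claim.
\end{proof}

\section{Evaluation of the Outer Bound}
Let $\mathcal{R}$ be the set of $(R_1,R_2)\in[0,\frac12]^2$ such that
\begin{align}
R_1+R_2&\le G\big(h^{-1}(R_1)*h^{-1}(2R_2)\big)\label{R1}\\
R_1+R_2&\le G\big(h^{-1}(2R_1)*h^{-1}(R_2)\big)\label{R2}
\end{align}

\begin{Thm}\label{main}
For the binary additive noisy MAC-FB, $\mathcal{C}\subseteq\mathcal{R}$.
\end{Thm}

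\begin{proof}
Let $(R_1,R_2)\in\mathcal{C}$. Take the triple given by Lemma~\ref{L1},
and define $a,b$ as in Lemma~\ref{L2}. By (\ref{erase}), (\ref{sum}) and
Lemma~\ref{L2}, the inequalities
\begin{align}
R_1\le h(a),\qquad R_2\le\tfrac12h(b),\qquad R_1+R_2\le G(a*b)
\label{ab}
\end{align}
hold to within $\epsilon$. Letting $\epsilon\to0$, compactness gives a
point $(a,b)\in[0,\frac12]^2$ at which they hold exactly. Then
$R_2\le\frac12$, $a\ge h^{-1}(R_1)$ and $b\ge h^{-1}(2R_2)$. Since
$G(a*b)$ is nonincreasing in $a$ and $b$, we obtain (\ref{R1}).
Exchanging the users gives $R_1\le\frac12$ and (\ref{R2}).
\end{proof}

The converse is now complete. In the rest of this section we compare
$\mathcal{R}$ with the earlier bounds.

\subsection{A Family of Input Distributions: $P_{a,b}$}
For $a,b\in[0,\frac12]$, let $P_{a,b}$ be the admissible distribution in
which $T$ is a uniform bit and $X_1,X_2$ are obtained from $T$ by
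independent flips with probabilities $a$ and $b$. Then
\begin{align}
H(X_1|T)=h(a),\qquad H(X_2|T)&=h(b)\label{P1}\\
I(X_1;Y|X_2)=I(X_2;Y|X_1)&=\tfrac12h(a*b)\label{P2}\\
I(X_1,X_2;Y)&=G(a*b)\label{P3}
\end{align}
Indeed, the inputs are uniform bits that differ with probability $a*b$.
Thus $H(X_1|X_2)=H(X_2|X_1)=h(a*b)$, and (\ref{P2}) follows from
(\ref{erase}). Complementing all of $X_1,X_2,N$ preserves their joint
distribution and sends $Y$ to $3-Y$, so (\ref{P3}) is the equality case
of (\ref{sum}).

\subsection{Equivalence with the Dependence Balance Bound}
The next statement shows that Theorem~\ref{main} is the result of
\cite{TU} at full strength, in both of its forms.

\begin{Prop}\label{equiv}
$\mathcal{R}=\mathcal{DB}^{(1)}\cap\mathcal{DB}^{(2)}
=\overline{\mathcal{DB}}^{(1)}\cap\overline{\mathcal{DB}}^{(2)}$.
\end{Prop}

\begin{proof}
Let $(R_1,R_2)\in\mathcal{R}$, and let $w\le\frac12$ be the larger of
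the arguments of $G$ in (\ref{R1}) and (\ref{R2}). Then
$R_1+R_2\le G(w)$. Also $w\ge h^{-1}(2R_1)$, so $R_1\le\frac12h(w)$.
Put $a=h^{-1}(R_1)$, and increase $b$ from $h^{-1}(2R_2)$ until $a*b=w$.
This is possible because $a*\frac12=\frac12$. Now (\ref{DBexp}) holds
with $u=w$. So does (\ref{feas}), whose right side is at least
$\frac12$. By (\ref{P1})-(\ref{P3}), the distribution $P_{a,b}$
satisfies (\ref{DBinfo}). Thus the pair lies in $\mathcal{DB}^{(1)}$ and
$\overline{\mathcal{DB}}^{(1)}$, and by symmetry in the other two
regions.

Conversely, (\ref{DBinfo}) implies (\ref{ab}) by (\ref{sum}) and
Lemma~\ref{L2}, and (\ref{DBexp})-(\ref{feas}) imply (\ref{ab}) because
$G$ is decreasing. As before, (\ref{ab}) gives $R_2\le\frac12$ and
(\ref{R1}). The regions with superscript $(2)$ give $R_1\le\frac12$ and
(\ref{R2}).
\end{proof}

\subsection{Strict Improvement over the Cut-Set Bound}
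We use the classical fact that, for independent inputs, all rate pairs
satisfying (\ref{CS}) lie in the capacity region $\mathcal{C}_0$ without
feedback \cite{CT}. Taking the inputs of $P_{1/2,1/2}$, we see that
$\mathcal{C}_0$ and $\mathcal{CS}$ both contain the pentagon
\begin{align}
R_1\le\tfrac12,\qquad R_2\le\tfrac12,\qquad
R_1+R_2\le G(\tfrac12)=h(\tfrac14)\label{pent}
\end{align}

\begin{Prop}\label{strict}
Every point of $\mathcal{R}$ lies in the pentagon (\ref{pent}) or in the
interior of $\mathcal{CS}$.
\end{Prop}

\begin{proof}
By symmetry, assume $R_1\le R_2$. If $R_1=0$, the point is in the
pentagon because $h(\frac14)>\frac12$. If $R_2=\frac12$, it is in the
pentagon by (\ref{R1}). Otherwise $a=h^{-1}(R_1)>0$ and
$b=h^{-1}(2R_2)<\frac12$, so $a*b=b+a(1-2b)>b$. For any $v$ with
$b<v<a*b$, we have
\begin{align}
R_1\le R_2=\tfrac12h(b)<\tfrac12h(v),\qquad R_1+R_2\le G(a*b)<G(v)
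\end{align}
By (\ref{P2}) and (\ref{P3}), the inputs of $P_{0,v}$ satisfy all three
inequalities in (\ref{CS}) strictly.
\end{proof}

Now consider any ray from the origin along which $\mathcal{C}$ extends
beyond $\mathcal{C}_0$. By Theorem~\ref{main}, the last point of the
compact set $\mathcal{R}$ on this ray is outside the pentagon, so it is
interior to $\mathcal{CS}$. The outer bound is therefore strictly below
the cut-set bound wherever feedback increases capacity.

\section{Explicit Form of the Symmetric-rate Upper Bound}
Let $R_1=R_2=R\le\frac12$, $a=h^{-1}(R)$ and $b=h^{-1}(2R)$. Both
(\ref{R1}) and (\ref{R2}) become $h(b)\le G(a*b)$. This is equivalent to
$2b\le1-a*b$, that is, to $b\le(1-a)/(3-2a)$. Hence
$(R,R)\in\mathcal{R}$ if and only if
\begin{align}
h(a)\le\frac12h\left(\frac{1-a}{3-2a}\right)\label{sym}
\end{align}
On $[0,\frac12]$, the left side increases from $0$ to $1$ and the right
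side decreases. They cross once, and their common value $R^*$ is the
largest symmetric rate in $\mathcal{R}$. For any $a$, the value $R^*$
lies between the two sides of (\ref{sym}). At the point $a=0.095109$
found in \cite{TU}, the two sides are $0.453297$ and $0.453299$ to six
decimals. Therefore
\begin{align}
0.45329<R^*<0.45330
\end{align}

\section{Evaluation of the Cover-Leung Region}\label{secCL}
The Cover-Leung region $\mathcal{CL}$ is the union, over admissible
triples, of the rate pairs with
\begin{align}
&R_1\le I(X_1;Y|X_2,T),\quad R_2\le I(X_2;Y|X_1,T),\nonumber\\
&R_1+R_2\le I(X_1,X_2;Y)\label{CL}
\end{align}
The coding theorem of \cite{CL} states that
$\mathcal{CL}\subseteq\mathcal{C}$ for every MAC-FB.

For the binary additive noisy MAC-FB, take an admissible triple and
define $a,b$ as in Lemma~\ref{L2}. By (\ref{erase}) and conditional
independence, the first two bounds in (\ref{CL}) equal $\frac12h(a)$ and
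$\frac12h(b)$. By (\ref{sum}) and Lemma~\ref{L2}, the third is at most
$G(a*b)$. The distribution $P_{a,b}$ attains all three values, so a
uniform binary $T$ gives the whole region. Choosing the smallest $a$ and
$b$ that a given rate pair allows, we get
\begin{align}
\mathcal{CL}=\Big\{(R_1,R_2)\in[0,\tfrac12]^2:\
R_1+R_2\le G\big(h^{-1}(2R_1)*h^{-1}(2R_2)\big)\Big\}
\end{align}
For $R_1=R_2=\frac12h(a)$, the condition reads $2a\le1-a*a$, or
$2(1-a)^2\ge1$. The Cover-Leung symmetric rate is thus
$\frac12h(1/\sqrt2)\approx0.43621$ bits/transmission.

\section{Capacity Region of the Binary Erasure MAC-FB}
Now let $N=0$. The output equals $1$ with probability
$u=\Pr(X_1\ne X_2)$, and otherwise lies in $\{0,2\}$. Hence
\begin{align}
H(Y)\le\mu(u)\triangleq h(u)+1-u\label{mu}
\end{align}
with equality under $P_{a,b}$. Since $\mu'(u)=\log\frac{1-u}{2u}$, the
function $\mu$ increases up to $u=\frac13$ and decreases afterwards.

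\begin{Prop}
The capacity region of the binary erasure MAC-FB is the set of
$(R_1,R_2)\in[0,1]^2$ such that
\begin{align}
R_1+R_2\le\mu\Big(\max\big(\tfrac13,\,h^{-1}(R_1)*h^{-1}(R_2)\big)\Big)
\label{BE}
\end{align}
Each of its points satisfies (\ref{CL}) with a uniform binary $T$.
\end{Prop}

\begin{proof}
Let $(R_1,R_2)\in\mathcal{C}$. Lemmas~\ref{L1} and~\ref{L2},
(\ref{mu}) and compactness give $a,b\in[0,\frac12]$ with
\begin{align}
R_1\le h(a),\qquad R_2\le h(b),\qquad
R_1+R_2\le\mu\big(\max(\tfrac13,a*b)\big)
\end{align}
The last bound is nonincreasing in $a$ and $b$, which proves (\ref{BE}).

Conversely, suppose (\ref{BE}) holds. Put $a=h^{-1}(R_1)$, and increase
$b$ from $h^{-1}(R_2)$ until $a*b$ equals the argument of $\mu$ in
(\ref{BE}), which is at most $\frac12$. Under $P_{a,b}$, the three
bounds in (\ref{CL}) are $h(a)$, $h(b)$ and $\mu(a*b)$. The pair
therefore lies in $\mathcal{CL}\subseteq\mathcal{C}$.
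\end{proof}

As observed in \cite{TU}, the sufficiency of a binary $T$ implies that
Kramer's feedback strategies \cite{K99} reach the whole capacity region
of this channel.

\section{Conclusions}
We proved the Tandon-Ulukus outer bound by assigning the noise to one
transmitter. After this step, the conditional independence of the inputs
can be read off the encoding rules, and the inequalities of Fano, Jensen
and Cauchy-Schwarz finish the converse. The bound reduces to two
explicit inequalities, from which the comparison with the cut-set bound
and the symmetric rate follow by monotonicity.

The same lemmas gave closed forms for the Cover-Leung region and for the
capacity region of the binary erasure MAC-FB. For the noisy channel, the
Cover-Leung inequality differs from (\ref{R1}) only in having
$h^{-1}(2R_1)$ in place of $h^{-1}(R_1)$. This factor of two is the cost
of the reduction: a transmitter that knows the noise sees every symbol
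of the other transmitter, whereas in the actual channel it sees half of
them on average. Closing this gap remains, to our knowledge, an open
problem.

\end{document}
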